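# The Complexity of Realizing Outer Drawings of Complete Bipartite Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** An outer drawing of $K_{k,n}$ is a simple drawing in a disk with the $k$ vertices of one class on the boundary. Cardinal and Felsner characterized the sets of crossing pairs of such drawings by local conditions, which can be tested in time $O(k^3n^2+k^2n^4)$. We improve this to $O(k^2n^2)$. For $k\ge3$ this is linear in the size of the input, and hence optimal.

Cardinal and Felsner also asked whether polynomial time is still possible when only the rotation system is given. We prove that this problem is NP-complete for every fixed $k\ge 3$, and that it has no characterization by subsystems of bounded size. Both statements remain true for arbitrary simple drawings of $K_{k,n}$, in contrast with the situation for complete graphs.

## 1 Introduction

A drawing of a graph is *simple* if its edges are simple curves and any two of them share at most one point, which is a common endpoint or a proper crossing. Such a drawing is usually described in one of two ways. Its *abstract topological graph*, or AT-graph [8], lists the pairs of edges that cross. Its *rotation system* lists the order of the edges around each vertex. Each description comes with a realizability problem: does a given list belong to some simple drawing?

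For AT-graphs the problem is NP-complete in general [9]. For complete graphs it is polynomial [10], and Kynčl [11] showed that it suffices to inspect six vertices at a time. Together with computations of Ábrego et al. [1], this implies that a rotation system of $K_n$ is realizable as soon as its five-vertex subsystems are. For graphs in general, hardness of the rotation problem is raised as a question in [12].

In complete bipartite graphs the two descriptions are no longer equivalent. If both classes have at least three vertices, the crossing pairs determine the rotation system up to reversal, but the converse fails [3]. The rotations at vertices and at crossings together determine the drawing up to triangle flips [2].

The work closest to ours is that of Cardinal and Felsner [5], who introduced outer drawings. Their main theorem characterizes the AT-graphs of outer drawings of $K_{k,n}$ by local conditions and yields an $O(k^3n^2+k^2n^4)$ algorithm. We address two questions about this theorem: how fast realizability can be decided, and whether the crossing pairs are needed at all.

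**Definitions.** The classes of $K_{k,n}$ are $P=\{p_1,\dots,p_k\}$ and $V$, with $|V|=n$. An *outer drawing* is a simple drawing in a closed disk that meets the boundary exactly in $P$. We number $P$ counterclockwise (in [5] it is numbered clockwise) and read indices modulo $k$.

The counterclockwise order of the edges at $p_i$ is a linear order $\pi_i$ on $V$, also written $<_i$. In Sections 2–4, a *rotation system*, or just a *system*, is a tuple $(\pi_1,\dots,\pi_k)$ of linear orders on $V$. It is *feasible* if it comes from an outer drawing. Subsystems are obtained by restricting to a subset of $V$.

**Results.** Section 2 recalls the consistency theorem of [5]. In Section 3 we decide in time $O(k^2n^2)$ whether an AT-graph has an outer drawing (Theorem 4).

In Section 4 only the rotation system is given. For $k\le2$ every system is feasible [5]. Problem 2 of [5] asks for a polynomial-time test for $k=3$, and the question is posed there for arbitrary $k$ as well. We show that feasibility is NP-complete for every fixed $k\ge3$ (Theorem 11). We also show, without any complexity assumption, that there are infinitely many minimal infeasible systems (Corollary 12).

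In Section 5 we remove the outer condition from these two results (Theorem 14).

## 2 Types and Consistency

Fix an ordered pair $(p,q)$ of vertices of $P$, and picture $p$ on the left and $q$ on the right. The edges $vp$ and $vq$ form a curve $\ell(v)$ from $p$ to $q$.

Let $a$ precede $b$ at $p$. If $b$ precedes $a$ at $q$, then $\ell(a)$ and $\ell(b)$ do not cross, and we put $T(ab)=N$. Otherwise they cross once. We put $T(ab)=A$ if $ap$ crosses $bq$, and $T(ab)=B$ if $bp$ crosses $aq$. We call $T$ the *table of types* of $(p,q)$.

**Theorem 1 (Consistency, Cardinal and Felsner [5]).** *Let a rotation system be given, together with a table for each pair of vertices of $P$ that has the entry $N$ exactly where the two rotations disagree.*

*(a) A single table $T$, with its two rotations, is realized by an outer drawing of $K_{2,n}$ if and only if the following rules hold, where $<$ is the rotation on the left.*

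- *Triple rule. For $a<b<c$, the triple $(T(ab),T(ac),T(bc))$ is none of $(A,B,A)$, $(N,B,A)$, $(B,A,N)$, $(B,A,B)$.*
- *Quadruple rule. Let $a<b<c<d$. If $T(ab)\ne N$ and $T(ac)=T(bc)=T(bd)=B$, then $T(ad)=B$. If $T(cd)\neq N$ and $T(ac)=T(bc)=T(bd)=A$, then $T(ad)=A$.*

*(b) The whole assignment is realized by an outer drawing if and only if every table is realizable and so is every restriction to three vertices of $P$ and two vertices of $V$.*

We also need the outer drawings of $K_{k,2}$. For $k=3$ they are listed in [5].

**Lemma 2 (Pairs).** *In an outer drawing with $V=\{u,v\}$ there are $s\in\mathbb Z_k$ and $m\in\{0,\dots,k\}$ with the following properties.*

- *For $1\le i\le m$, the edge $vp_{s+i}$ crosses exactly $up_{s+1},\dots,up_{s+i-1}$, and $u<_{s+i}v$.*
- *For $m<i\le k$, the edge $vp_{s+i}$ crosses exactly $up_{s+i+1},\dots,up_{s+k}$, and $v<_{s+i}u$.*

*Every pair $(s,m)$ occurs.*

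*Proof.* The edges of $u$ cut the disk into $k$ sectors. Let $v$ lie in the one between $up_s$ and $up_{s+1}$. The edge $vp_{s+i}$ avoids $up_{s+i}$ and crosses no edge twice. So it passes through the sectors either in increasing or in decreasing order. These two routes give the two stated alternatives.

Suppose that $vp_{s+i}$ takes the decreasing route and $vp_{s+l}$ the increasing one, with $i<l$. Then the 4-cycle on $u,v,p_{s+i},p_{s+l}$ has two crossings, which is impossible in a simple drawing. This gives $m$.

To realize $(s,m)$, draw the edges of $u$ as radii and lead the edges of $v$ along concentric arcs, with the longer routes closer to the center. ∎

## 3 Outer Drawings with Prescribed Crossings

### 3.1 The case $k=2$

Instead of inspecting quadruples, we compute the only possible drawing and check it by a topological sweep, a technique of Edelsbrunner and Guibas [7].

**Lemma 3.** *Given two rotations and a table, one can decide in time $O(n^2)$ whether they are realized by an outer drawing of $K_{2,n}$.*

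*Proof.* Let $<$ be the rotation on the left. The right edge of $v$ is crossed by the left edges of the vertices in
$$L=\{u<v: T(uv)=A\}\qquad\text{and}\qquad U=\{w>v:T(vw)=B\}.$$
The order of these crossings is determined in the proof of Theorem 1(a) in [5]. In every realization, going from left to right,

- the vertices of $L$ appear in decreasing order,
- the vertices of $U$ appear in increasing order, and
- $u\in L$ appears before $w\in U$ exactly if $T(uw)=B$.

So if a realization exists, we obtain the order in time $O(n)$ by merging two sorted lists. The left edge is treated in the same way after turning the picture by $180^\circ$, which exchanges $A$ and $B$. In time $O(n^2)$ we thus get, for each $v$, a candidate sequence $\alpha_v$ of the curves crossing $\ell(v)$.

Now start with the vertices in the order $<$. As long as there are two adjacent vertices $u,w$ such that $\alpha_u$ begins with $w$ and $\alpha_w$ begins with $u$, swap them and delete these two entries. A swap affects only the neighboring pairs, so it takes constant time if we keep a list of the available swaps. We accept if all sequences become empty.

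If we accept, the swaps form a wiring diagram. Place $v$ on its wire between the crossings meant for its left edge and those meant for its right edge. This is a realization. The rotation on the right is correct because the pairs that cross are exactly those of type $A$ or $B$.

Conversely, take a realization, with $p$ and $q$ replaced by short vertical segments. An available swap corresponds to a triangular face at the left boundary, and performing it amounts to pushing the boundary over this face. It remains to find such a face whenever a crossing is left.

Among the curves that still have a crossing, choose $u$ so that the first curve $w$ crossing it starts as close to $u$ as possible. Together with the left boundary, $u$ and $w$ bound a triangle whose side on $u$ is uncrossed. A curve crosses the side on $w$ if and only if it starts between $u$ and $w$. If there were such curves, the first of them along $w$ would contradict the choice of $u$. So the triangle is a face. ∎

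### 3.2 Arbitrary $k$

**Theorem 4 (AT-graph realizability in linear time).** *For $k\ge3$, one can decide in time $O(k^2n^2)$ whether an AT-graph on $K_{k,n}$ has an outer drawing. The same bound holds for all $k\geq2$ if the cyclic order of $P$ and the rotation system are prescribed as well.*

*Proof.* Let $n\ge2$. Store the crossing pairs in an array, and reject if two adjacent edges are required to cross. The case $k=2$ is Lemma 3, so let $k\ge3$.

For $u,v\in V$, let $H_{uv}$ be the digraph on $P$ with an arc $p\to q$ whenever $up$ crosses $vq$. By Lemma 2, in a realization $H_{uv}$ is the disjoint union of two transitive tournaments, one of them possibly empty, with the vertex orders
$$p_{s+1},\dots,p_{s+m}\qquad\text{and}\qquad p_{s+k},\dots,p_{s+m+1}.$$
Using components and outdegrees, we test for such a shape and find the two orders in time $O(k^2)$.

Do this first for one pair $u,v$. Reading one order forwards and then the other backwards gives the cyclic order of $P$ up to reversal. A reflection does not change the AT-graph, so we may fix either direction. If the cyclic order is prescribed, we use that one instead.

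Now consider every pair $u,v$. Since $k\ge3$, one of the two tournaments has at least two vertices, and its first two vertices tell whether it runs counterclockwise or clockwise. Hence there is only one candidate for $(s,m)$. We reject unless it produces $H_{uv}$.

By Lemma 2 we now know the order of $u$ and $v$ at each $p_i$. We check in time $O(kn^2)$, again by outdegrees, that these relations are linear orders. If rotations are prescribed, we compare with them. Finally we apply Lemma 3 to each of the $\binom k2$ tables.

All these tests are necessary. If they succeed, every $K_{k,2}$ and every table is realizable, so a drawing exists by Theorem 1(b). ∎

By Lemma 2, an outer drawing has at least $\binom n2\left(\binom{\lfloor k/2\rfloor}2+\binom{\lceil k/2\rceil}2\right)$ crossings, as was noted in [5]. For $k\ge3$ and $n\geq2$ this is $\Omega(k^2n^2)$. Shorter lists of crossing pairs can be rejected at once, so the algorithm is linear in the length of its input.

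## 4 Outer Drawings with Prescribed Rotations

Until the proof of Theorem 11 we take $k=3$.

### 4.1 Colorings

Write $a\prec c$ if $a$ precedes $c$ in all three orders, and call $ac$ a *uniform pair* in this case. Write $a\prec_j c$ if $a<_jc$ and $a<_{j+1}c$.

A *coloring* $t$ gives each uniform pair a color in $\{1,2,3\}$, read modulo 3. A uniform pair of color $j$ is a *$j$-pair*. The *$j$-shadow* of $ac$ consists of the vertices $z$ with
$$\big(a<_jz<_jc\ \text{ and }\ z<_{j+1}c\big)\qquad\text{or}\qquad\big(a<_{j+1}z<_{j+1}c\ \text{ and }\ a<_jz\big).$$
A *violation* is one of the following configurations, for some $j$.

- **(V1)** A $j$-pair $ac$ and a vertex $z$ in its $j$-shadow such that neither $az$ nor $zc$ is a $j$-pair.
- **(V2)** Two $j$-pairs $ab$ and $bc$ such that $ac$ is not a $j$-pair.
- **(V3)** A chain $a\prec_jb\prec_jc\prec_jd$ whose $j$-pairs are exactly $ac,bc,bd$ or exactly $ab,ad,cd$.

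A coloring without violations is *valid*.

**Lemma 5.** *A system is feasible if and only if it has a valid coloring.*

*Proof.* By Lemma 2, a pair that is not uniform has exactly one possible set of crossings. A uniform pair $uv$ has three, given by $m=3$ and the choice of $s$. Call $s$ its color. The same lemma shows that the pairs of type $B$ in the table $T$ of $(p_j,p_{j+1})$ are exactly the $j$-pairs. By Theorem 1, it remains to compare the violations with the two rules.

The first three forbidden triples are the three cases of (V1): the vertex $z$ lies between $a$ and $c$ in both orders, in $\pi_j$ only, or in $\pi_{j+1}$ only. The fourth triple is (V2). Both forms of (V3) break the quadruple rule.

Conversely, assume the triple rule, so that each of the types $A$ and $B$ is transitive.

Suppose that the first part of the quadruple rule fails. Then $T(ad)=A$, and $T(ab)=A$ by transitivity. Moreover $T(cd)\ne B$ by transitivity, and $T(cd)\neq N$ by the triple $a,c,d$. This is the first form of (V3).

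Suppose that the second part fails. Then $T(ad)=B$, and $T(cd)=B$ by transitivity. Moreover $T(ab)\ne A$ by transitivity, and $T(ab)\ne N$ by the triple $a,b,d$. This is the second form. ∎

We use two symmetries, both of which map violations to violations. A *shift* adds a constant to the indices of the orders and to the colors. The *mirror image* of $(\pi_1,\pi_2,\pi_3)$ is $(\overline{\pi_2},\overline{\pi_1},\overline{\pi_3})$, where the bar denotes reversal. It keeps color 1 and exchanges colors 2 and 3.

The quadruple rule lets one uniform pair force the color of a disjoint one.

**Lemma 6 (Link).** *Let $a\prec_1b\prec_1c\prec_1d$ and $b<_3d<_3a<_3c$. In a valid coloring, $t(ac)=1$ implies $t(bd)=2$.*

*Proof.* The uniform pairs among these vertices are $ac$, $bc$ and $bd$. Since $b$ is in the 1-shadow of $ac$, we have $t(bc)=1$. Then (V3) excludes $t(bd)=1$. Since $c$ is in the 3-shadow of $bd$, (V1) excludes $t(bd)=3$. ∎

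### 4.2 Joining two systems

From now on each uniform pair carries a *list* of colors. The lists only record the colors that we intend to use when we construct valid colorings. They are not part of the feasibility problem.

The next lemma says when two systems can be connected by links without creating any other constraint.

**Lemma 7 (Joining).** *Let the vertices of a system be split into subsystems $X$ and $Y$, with all of $Y$ before all of $X$ in $\pi_3$. For $1\le i\le r$, where $r\geq 0$, let $a_ic_i$ be a uniform pair of $X$ with list $\{3,1\}$, and let $b_id_i$ be a uniform pair of $Y$ with list $\{1,2\}$. Suppose that these $4r$ vertices are distinct and that the following hold for all $x\in X$ and $y\in Y$.*

- **(J1)** *$a_i\prec_1b_i\prec_1c_i\prec_1d_i$, and no vertex $z$ satisfies $a_i\prec_1z\prec_1b_i$ or $c_i\prec_1z\prec_1d_i$.*
- **(J2)** *If $y\prec_1x$, then $(y,x)=(b_i,c_i)$ for some $i$.*
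- **(J3)** *If $ac$ is a uniform pair of $X$ whose list meets $\{1,2\}$, and $a<_2y<_2c$, then $(a,y,c)=(a_i,b_i,c_i)$ for some $i$.*
- **(J4)** *If $bd$ is a uniform pair of $Y$ whose list meets $\{1,3\}$, and $b<_1x<_1d$, then $(b,x,d)=(b_i,c_i,d_i)$ for some $i$.*

*Then the only uniform pairs between $X$ and $Y$ are the pairs $b_ic_i$, called bridges. Color $X$ and $Y$ from their lists and give the bridges color 1. Then every violation lies in $X$, lies in $Y$, or consists of $a_i,b_i,c_i,d_i$ with $t(a_ic_i)=t(b_id_i)=1$.*

*Proof.* The first claim follows from (J1) and (J2). The hypotheses are preserved under taking the mirror image and exchanging $X$ with $Y$, $a_i$ with $d_i$, and $b_i$ with $c_i$. We refer to this as symmetry.

*(V1).* Let $ac$ be a $j$-pair of $X$, and let $z\in Y$ lie in its $j$-shadow. Since $z<_3a$, we have $j\ne3$. If $j=2$, then $a<_2z<_2c$. By (J3), $ac$ is then some $a_ic_i$, whose list does not contain 2. So $j=1$, and hence $z\prec_1c$ or $a<_2z<_2c$. By (J2) or (J3), $zc$ is a bridge, and there is no violation. Pairs of $Y$ are symmetric.

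The 1-shadow of a bridge $b_ic_i$ is empty. Indeed, by symmetry we may suppose that it contains some $z\in X$. Then $b_i<_1z<_1c_i<_1d_i$ or $b_i\prec_1z$. By (J4) or (J2) we get $z=c_i$, a contradiction.

*(V2).* No vertex $z$ has $c_i\prec z$, since it would lie in $X$ and contradict (J2). By symmetry, no vertex has $z\prec b_i$. So neither of the two $j$-pairs in (V2) is a bridge, and the three vertices lie on the same side.

*(V3).* Here the $j$-pairs form a path through all four vertices, on which no vertex has both a smaller and a larger neighbor. If the chain meets both sides, then the path contains a bridge $b_ic_i$, and $j=1$.

By (J2), every other vertex $x\in X$ of the chain satisfies $x\prec_1b_i$, and every other vertex $y\in Y$ satisfies $c_i\prec_1y$. In particular the path contains no second bridge. By (J3), the only possible further neighbor of $c_i$ is $a_i$. A further neighbor $x$ of $a_i$ would satisfy $a_i\prec_1x\prec_1b_i$, contrary to (J1). The other side is symmetric, so the path is $a_i,c_i,b_i,d_i$. ∎

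### 4.3 Networks

A *network* is a system with lists in which some uniform pairs are designated as outputs. A *$j$-output* must be a pair $ac$ with list $\{j-1,j\}$ that satisfies two conditions.

- **(O1)** No vertex $z$ has $c<_jz$ and $a<_{j+1}z$.
- **(O2)** No other uniform pair $a'c'$ whose list meets $\{j,j+1\}$ has $a'\le_{j+1}a\le_{j+1}c'$.

In a coloring, a $j$-output is *on* if it has color $j$, and *off* otherwise.

By (O2), distinct $j$-outputs occupy disjoint intervals of $\pi_{j+1}$. By (O1) we can therefore number them $a_1c_1,a_2c_2,\dots$ so that
$$c_1<_jc_2<_j\cdots\qquad\text{and}\qquad\cdots<_{j+1}a_2<_{j+1}c_2<_{j+1}a_1<_{j+1}c_1.\tag{1}$$
The words *first* and *last* for outputs refer to this numbering.

We build networks from one gadget by two operations.

**The clause gadget.** It has five vertices, ordered as
$$\pi_1=(g_3,s,g_1,g_2,c),\qquad\pi_2=(g_1,s,g_2,g_3,c),\qquad\pi_3=(g_2,s,g_3,g_1,c).$$
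Its uniform pairs are $sc$, with list $\{1,2,3\}$, and the three *legs* $g_jc$, with lists $\{j-1,j\}$. The leg $g_jc$ is a $j$-output, because $c$ is last in $\pi_j$, while $g_j$ is first in $\pi_{j+1}$ and lies in no other uniform pair.

**Lemma 8 (Clause).** *In every valid coloring of the gadget some leg is on. For each leg there is a valid coloring from the lists in which only this leg is on.*

*Proof.* The $j$-shadow of a pair $zc$ consists of the vertices between $z$ and $c$ in $\pi_j$. So a coloring is valid if and only if, for each $j$, the lower ends of the $j$-pairs form a suffix of $\pi_j$ with $c$ removed. In particular $t(sc)=j$ implies $t(g_jc)=j$.

For the second claim, give $sc$, $g_jc$ and $g_{j+1}c$ color $j$, and give $g_{j+2}c$ color $j+1$. ∎

**Addition.** Let $X$ be a network, and let $Y$ be a disjoint network that has only $j$-outputs. Put $Y$ after $X$ in $\pi_j$ and before $X$ in the other two orders.

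By Lemma 7 with $r=0$, suitably shifted, this creates no uniform pair and no violation. Condition (O2) is preserved because $X$ and $Y$ are not interleaved in any order. Condition (O1) is preserved for $X$ because $Y$ follows $X$ in only one order, and for $Y$ because this order is $\pi_j$. The outputs of $Y$ become the last $j$-outputs.

**Merging.** This operation replaces the first $r\ge1$ of the $j$-outputs by a single $(j+1)$-output. We describe it for $j=1$; the other cases are shifts.

Let $a_1c_1,\dots,a_rc_r$ be the first 1-outputs of $X$. We require that $c_1,\dots,c_r$ be consecutive in $\pi_1$. Insert a set $Y=\{b_1,d_1,\dots,b_r,d_r\}$ of new vertices, called a *fence*, as follows.

- In $\pi_1$, replace $c_1,\dots,c_r$ by the block
$$b_1,c_1,\quad b_2,d_1,c_2,\quad b_3,d_2,c_3,\quad\dots,\quad b_r,d_{r-1},c_r,\quad d_r.$$
- In $\pi_2$, put $b_i$ directly after $a_i$. For $i\ge2$, put $d_i$ directly before $a_{i-1}$. Put $d_1$ at the end.
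- In $\pi_3$, put $Y$ at the beginning, ordered as in $\pi_1$.

By (1), the order $\pi_2$ on $Y$ is $b_r,d_r,\dots,b_1,d_1$. Hence the uniform pairs of $Y$ are the pairs $b_id_i$ and $b_{i+1}d_i$. They get the list $\{1,2\}$, and the pairs $b_ic_i$ get the list $\{1\}$. The pairs $a_ic_i$ cease to be outputs, and $b_1d_1$ is designated as a 2-output.

**Lemma 9 (Merging).**

*(a) The result is a network, and $b_1d_1$ is its last 2-output.*

*(b) The hypotheses of Lemma 7 hold. The constant colorings 1 and 2 of $Y$ are both valid.*

*(c) In every valid coloring, if $t(a_ic_i)=1$ for some $i\le r$, then $t(b_1d_1)=2$.*

*Proof.* We begin with (b).

*(J1).* By (1), the vertex $a_i$ is none of the $c_l$, so it precedes the block in $\pi_1$. Also $c_i<_2d_i$ by (1). This gives the chain. The vertices $a_i$ and $b_i$ are adjacent in $\pi_2$. The only possible vertex between $c_i$ and $d_i$ in $\pi_1$ is $b_{i+1}$, and $b_{i+1}<_2c_i$.

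*(J2).* Let $y\in\{b_i,d_i\}$ and $y\prec_1x\in X$. Then $c_i\le_1x$ and $a_i<_2x$. By (O1) we get $x=c_i$, and hence $y=b_i$.

*(J3).* The vertex $d_1$ is last in $\pi_2$. By (O2), no pair whose list meets $\{1,2\}$ spans the gap directly before $a_i$, and only $a_ic_i$ spans the gap directly after $a_i$.

*(J4).* The only vertices of $X$ in the block are the $c_l$, and $b_i<_1c_l<_1d_m$ means $i\le l\le m$. For a uniform pair $b_id_m$ this forces $i=l=m$.

On $Y$ we have $\pi_1=\pi_3$, so the relations $\prec$, $\prec_1$ and $\prec_2$ coincide. A vertex $z$ in the $j$-shadow of $bd$ satisfies $b\prec_jz$ or $z\prec_jd$. Hence the constant coloring $j\in\{1,2\}$ has no violation (V1). It has no other violation because $Y$ contains no chain of three vertices.

For (a), the pair $b_1d_1$ satisfies (O1) and is the last 2-output because $d_1$ is last in $\pi_2$. It satisfies (O2) because $b_1$ is first in $\pi_3$, and the only other uniform pair containing $b_1$ has list $\{1\}$. Now let $ac$ be an output that we keep.

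- If $ac$ is a 1-output, then by (1) the vertex $c$ follows all of $Y$ in $\pi_1$, and $a$ precedes all of $Y$ in $\pi_2$. Every new uniform pair has its lower end in $Y$, so both conditions persist.
- If $ac$ is a 2-output or a 3-output, then (O1) persists because $Y$ comes first in $\pi_3$.
- For a 2-output, the only new pairs relevant to (O2) lie inside $Y$, hence before $a$ in $\pi_3$.
- For a 3-output, (O2) could fail only if $a$ were in the block, that is, $a=c_i$. But $c_i\prec c$ contradicts (O1) for $a_ic_i$.

For (c), Lemma 6 gives $t(b_id_i)=2$. Let $i\geq 2$. The vertex $d_{i-1}$ is in the 2-shadow of $b_id_i$ and forms no uniform pair with $d_i$, so $t(b_id_{i-1})=2$. The vertex $b_{i-1}$ is in the 2-shadow of $b_id_{i-1}$ and forms no uniform pair with $b_i$, so $t(b_{i-1}d_{i-1})=2$. The claim follows by induction. ∎

In a network built from clause gadgets by these operations, we say that a leg *feeds* the output into which it has been successively merged.

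**Proposition 10.** *Let a network be built from clause gadgets by additions and merges.*

*(a) In every valid coloring, each gadget has a leg that feeds an output that is on.*

*(b) Choose one leg in each gadget. Then there is a valid coloring from the lists in which exactly the outputs fed by a chosen leg are on.*

*Proof.* Part (a) follows from Lemma 8 and Lemma 9(c).

For (b), color the gadgets by Lemma 8 and follow the construction. When $j$-outputs are merged, color the whole fence $j+1$ if one of them is on, and $j$ otherwise. The bridges get color $j$. By Lemma 9(b) and Lemma 7, no violation arises. ∎

### 4.4 The reduction

An instance of *planar monotone rectilinear 3-SAT* is a formula together with a crossing-free layout. The variables are disjoint segments on the $x$-axis. Each clause has at most three literals, either all positive or all negative. It is drawn as a horizontal segment, above the axis if positive and below if negative, and is connected to its variables by vertical segments. De Berg and Khosravi [4] proved that satisfiability of these instances is NP-complete.

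**Theorem 11 (Feasibility of rotation systems).** *For every fixed $k\ge3$, it is NP-complete to decide whether a rotation system $(\pi_1,\dots,\pi_k)$ is realized by an outer drawing of $K_{k,n}$.*

*Proof.* By Theorem 4, the set of crossing pairs is a certificate. For hardness, we first let $k=3$.

Take an instance as above. Repeatedly delete variables that do not occur with both signs, together with the clauses containing them. We may assume that variables $x_1,\dots,x_r$ remain, numbered from left to right, with $r\ge1$. By doubling vertical segments, we give every clause exactly three of them.

*Clause networks.* In a clause gadget, merge the 1-output on its own, and then merge each of the two 2-outputs on its own. The result has three 3-outputs, each fed by one leg. By shifting we obtain such a *clause network* with three $j$-outputs for any $j$.

*Rounds.* Suppose that all outputs of a network are $j$-outputs. A *plain round* merges them one at a time. It turns them into $(j+1)$-outputs and keeps their order. If the new outputs are $a_1c_1,\dots,a_lc_l$, then by construction
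$$\pi_{j+1}\text{ ends with }c_1,\dots,c_l,\qquad\pi_{j+2}\text{ begins with }a_l,c_l,\dots,a_1,c_1.\tag{2}$$
We may also interrupt a round to add a clause network with $(j+1)$-outputs. Such a round inserts three consecutive new outputs at any desired position.

*The two halves.* Start with the empty network and process the positive clauses from top to bottom, using one round for each. No vertical segment of an earlier clause passes between those of the current clause. So we can insert the new clause network in such a way that the outputs always correspond, in order, to the vertical segments seen so far.

Next perform a plain round. By (2), the upper ends of the outputs are now consecutive. Merge all outputs belonging to $x_1$, then all those belonging to $x_2$, and so on. This is allowed because a merge inserts nothing between the upper ends of the later outputs.

Finish with one, two or three plain rounds, so that the outputs are 1-outputs. We obtain a network $X$ with outputs $a_1c_1,\dots,a_rc_r$, where $a_ic_i$ is fed by the legs of the positive occurrences of $x_i$.

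Build a network in the same way from the negative clauses, and let $Y$ be its mirror image. Let $b_id_i$ be the image of its $i$th output. By (2), in $Y$ the order $\pi_1$ ends with $b_1,d_1,\dots,b_r,d_r$, and $\pi_2$ begins with $b_r,\dots,b_1$.

*The system.* Define $S$ on $X\cup Y$ by
$$\begin{aligned}
\pi_1&=(\text{rest of }X),\ (\text{rest of }Y),\ b_1,c_1,d_1,\ \dots,\ b_r,c_r,d_r,\\
\pi_2&=a_r,b_r,c_r,\ \dots,\ a_1,b_1,c_1,\ (\text{rest of }X),\ (\text{rest of }Y),\\
\pi_3&=Y,\ X,
\end{aligned}$$
keeping the given orders within $X$ and within $Y$. If the formula has $M$ clauses, there are $O(M)$ rounds, each adding $O(M)$ vertices. So $S$ is constructed in polynomial time.

The hypotheses of Lemma 7 hold. Condition (J1) can be read off the display. For (J2), the relation $y\prec_1x$ forces $y=b_i$ and $x=c_l$ for some $i,l$; then $\pi_1$ gives $i\le l$ and $\pi_2$ gives $i\ge l$. For (J3), the only vertices of $Y$ that lie between vertices of $X$ in $\pi_2$ are the $b_i$. Each is directly after $a_i$, so (O2) applies. Condition (J4) is the mirror image of (J3).

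*Correctness.* Let $t$ be a valid coloring of $S$, and set $x_i$ to true if and only if $t(a_ic_i)=1$. By Proposition 10(a), every positive clause is satisfied. By the same statement, every negative clause contains a variable $x_i$ with $t(b_id_i)=1$. By Lemma 6 this variable is false.

Conversely, given a satisfying assignment, choose in each gadget the leg of a true literal. Color $X$ and $Y$ by Proposition 10(b), and give the bridges color 1. Then $t(a_ic_i)=1$ only if $x_i$ is true, and $t(b_id_i)=1$ only if $x_i$ is false. By Lemma 7 the coloring is valid. With Lemma 5, this settles the case $k=3$.

For $k>3$, put $\pi_4=\dots=\pi_k=\pi_3$. A drawing of the new system contains a drawing of the old one. In the other direction, replace $p_3$ by $k-2$ nearby boundary points and each edge $vp_3$ by $k-2$ parallel curves, finished by short straight segments near the boundary. The result is an outer drawing with the required rotations. ∎

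**Corollary 12 (No local characterization).** *For every $k\ge3$ and every $h$, there is an infeasible system with $k$ orders all of whose subsystems on at most $h$ vertices are feasible.*

*Proof.* By the last step of the previous proof, it suffices to treat $k=3$. Apply the construction to the formula $(x_1)\wedge(\neg x_1)$, with $3(h+1)$ further plain rounds at the end of the construction of $X$. The resulting system is infeasible.

Each further round adds a fence of two vertices. A set $W$ of at most $h$ vertices misses one of these fences, say $F$. Color the system as in Proposition 10(b), with any choice of legs, except that $F$ and all later fences of $X$ are switched off. Give the final bridge color 1. By Lemma 7, the only violation is the quadruple formed by $F$ and the output merged into it. So the restriction to $W$ is valid. ∎

## 5 Simple Drawings with Prescribed Rotations

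We now consider arbitrary simple drawings on the sphere. A *cyclic rotation system* of $K_{k,n}$ prescribes the counterclockwise cyclic order of the edges at every vertex of both classes.

The idea is that a simple drawing splits into boundedly many parts, each of which unfolds to an outer drawing. A standard Ramsey property of lexicographic products then ensures that one part contains the whole instance.

Let $S=(\pi_1,\dots,\pi_k)$ be a system on $V$, and put $q=(2k)^{k^2}$. Let $S^q$ be the system on $V^q$ whose $i$th order is the lexicographic order induced by $\pi_i$. Add a vertex $o$ to $V^q$, and define a cyclic rotation system $\widehat S$ as follows.

- At $p_i$, the vertex $o$ is followed by the $i$th order of $S^q$.
- At each $v\in V^q$, the rotation is $(p_1,\dots,p_k)$.
- At $o$, the rotation is $(p_k,\dots,p_1)$.

**Lemma 13 (Unfolding).** *For $k\geq 3$, the system $S$ is feasible if and only if $\widehat S$ is realized by a simple drawing.*

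*Proof.* Suppose that $S$ is feasible, and by induction that $S^{l-1}$ is. In an outer drawing of $S$, replace each vertex of $V$ by a small disk containing an outer drawing of $S^{l-1}$, and replace each edge by a bundle of parallel curves. Edges from the same small disk cross only inside it. Edges from different disks cross as the original edges did. So this is an outer drawing of $S^l$. For $l=q$, place $o$ outside the big disk and join it to $P$ without crossings. This realizes $\widehat S$.

Conversely, take a simple drawing of $\widehat S$. Cutting the sphere along the $k$ edges of $o$ gives a closed disk $H$ with $2k$ sides, two for each edge. Each $p_i$ appears as exactly one corner of $H$.

For $v\in V^q$, the *word* of the edge $vp_i$ lists, in order from $v$, the sides through which this edge leaves $H$. A word has fewer than $k$ letters, so there are at most $(2k)^k$ possible words. Classify the vertices $v$ by their $k$-tuples of words. There are at most $q$ classes.

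We claim that in every partition of $V^l$ into at most $l$ classes, some class contains a subsystem of $S^l$ isomorphic to $S$. This is clear for $l=1$. For $l>1$, if the last class meets every block $\{u\}\times V^{l-1}$, take one of its vertices from each block. Otherwise some block meets at most $l-1$ classes, and induction applies to that block.

So there is a copy $V'$ of $S$ whose vertices all have the same words $w_1,\dots,w_k$. Take one copy $H_w$ of $H$ for each word $w$ that is a prefix of some $w_i$. Whenever $w\sigma$ is such a prefix, glue the side $\sigma$ of $H_w$ to the side of $H_{w\sigma}$ that is the other bank of the same edge. No side is used twice, because no edge crosses an edge of $o$ twice. The copies are glued in a tree pattern, so they form a closed disk $\Delta$ with all corners on its boundary. This disk projects to the sphere, preserving orientation.

Place $V'$ in the copy indexed by the empty word. For $v\in V'$, the edge $vp_i$ lifts to a curve in $\Delta$ that ends at the corner $p_i$ of $H_{w_i}$. This endpoint does not depend on $v$. The projection is injective on each lifted edge, so two lifted edges share no more points than their images do. Hence the lifted drawing is simple, and it is an outer drawing in $\Delta$.

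The rotation at any $v\in V'$ shows that the lifts of $p_1,\dots,p_k$ appear counterclockwise on the boundary. The corner $p_i$ of $H_{w_i}$ is the full angle at $p_i$, cut along the edge $op_i$. So the edges arrive there in the $i$th order of $S^q$. We have found an outer drawing of $S$. ∎

**Theorem 14 (Rotation systems of simple drawings).** *Fix $k\ge3$. It is NP-complete to decide whether a cyclic rotation system of $K_{k,n}$ is realized by a simple drawing. Moreover, for every $h$ there is a non-realizable one whose restrictions to at most $h$ vertices are all realizable.*

*Proof.* A simple drawing has polynomially many crossings, so its planarization is a certificate. Since $q$ is a constant, $\widehat S$ has polynomial size. Hardness now follows from Theorem 11 and Lemma 13.

For the second claim, take $S$ from Corollary 12. Then $\widehat S$ is not realizable. Any $h$ vertices of $V^q$ lie in a product $W_1\times\dots\times W_q$ with $|W_l|\le h$ for all $l$. Each $W_l$ induces a feasible subsystem of $S$. The substitution in the proof of Lemma 13 therefore draws this product together with $P$ and $o$. ∎

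The bound $k\ge3$ is sharp in Theorems 11 and 14. For $k=2$ every pair of linear orders is feasible [5], and cyclic orders can be cut open anywhere.

## 6 Open problems

For $k\ge3$, the algorithm of Theorem 4 draws each $K_{2,n}$, but relies on Theorem 1 for the existence of the whole drawing.

**Problem 1.** Can an outer drawing of a realizable AT-graph also be constructed in time $O(k^2n^2)$?

For $k=2$, realizability is easy when all types are given, and also when only the rotations are given. We do not know what happens in between. For general graphs, the complexity of simple realizability under restrictions on the crossing pairs is studied in [6].

**Problem 2.** Given two rotations and the types of some of the pairs, can one decide in polynomial time whether they extend to an outer drawing of $K_{2,n}$?
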